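\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ropt}{r_{opt}}
\newcommand{\topt}{\theta_{opt}}
\allowdisplaybreaks

\title{Tight Bounds for the Differentially Private\\ Minimum Enclosing Ball Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differentially private (DP) algorithm for the Minimum Enclosing Ball (MEB) problem has to leave some of its $n$ input points in $\R^d$ uncovered. Mahpud and Sheffet showed how to refine a constant-factor approximation into a $(1+\gamma)$-approximation that misses $\tilde O(\frac{\sqrt d}{\gamma\epsilon})$ points, and asked for the right dependence on $\gamma$. We determine the optimal number of missed points up to an absolute constant. For $(\epsilon,\delta)$-DP with $\epsilon\le1$, $0\le\delta\le\gamma/n^2$ and $\gamma$ below an absolute constant, it is the smaller of $n$ and
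\[
\frac1\epsilon\min\Big\{\sqrt{\tfrac{d\ln(1/\delta)}{\gamma}},\ \ \ln\tfrac1\delta+d\ln\Big(2+\tfrac{\ln(3+\epsilon n/d)}{\gamma d}\Big),\ \ d\ln\tfrac1\gamma\Big\}.
\]
The first term is optimal whenever $d\ge\ln(1/\delta)/\gamma$. We attain it in time $O(nd\sqrt{\ln(n)/\gamma})$, down from $\tilde O(nd/\gamma^2)$. For $d\ge1/\gamma$ we also give tight bounds, attained by linear-time algorithms, under concentrated DP and in the fully interactive local model.
\end{abstract}

\section{Introduction and Related Work}

The Minimum Enclosing Ball (MEB) problem asks for the smallest ball $B(\topt,\ropt)$ that contains a dataset $P$ of $n$ points in $\R^d$. One point can move this ball arbitrarily far. An algorithm that satisfies differential privacy~\cite{DMNS06} is therefore allowed two kinds of error: its radius may be $(1+\gamma)\ropt$, and its ball may miss a few points. This paper is about the trade-off between the two.

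Nissim, Stemmer and Vadhan~\cite{NSV16} gave a private $O(\sqrt{\log n})$-approximation, and Nissim and Stemmer~\cite{NS18} reduced the factor to a constant. Ghazi, Kumar and Manurangsi~\cite{GKM20} reached $1+\gamma$, in time that is polynomial for each fixed $\gamma$. These three works treat the more general $1$-cluster problem. Mahpud and Sheffet~\cite{MS22} gave the first private fully polynomial-time approximation scheme (fPTAS) for the MEB problem. Their algorithm receives a \emph{warm start}, namely a pair $(\theta_0,r_0)$ with $r_0>0$ and
\[
\ropt\le r_0\le4\ropt,\qquad \|\theta_0-\topt\|\le10\ropt .
\]
It takes $\tilde O(nd/\gamma^2)$ time and misses $\tilde O(\sqrt d/(\gamma\epsilon))$ points, or $\sqrt n$ times as many in the local model. They asked whether the dependence on $1/\gamma$ can be made polylogarithmic or has to be polynomial. On the negative side, Peter, Tsfadia and Ullman~\cite{PTU24} showed that a constant-factor approximation of $1$-cluster needs $\tilde\Omega(\sqrt d)$ points. We know of no earlier lower bound for the MEB problem that grows polynomially with $1/\gamma$.

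\paragraph{Our Contribution and Organization.}
We work in the setting of~\cite{MS22}. An algorithm has \emph{loss} $t$ if, for every $P$ and every warm start for $P$, with probability at least $2/3$ it returns a ball of radius at most $(1+\gamma)\ropt$ that misses at most $t$ points. The pair $(\theta_0,r_0)$ is public, and privacy must hold for all datasets. Throughout,
\[
\ell=\ln(1/\delta),\qquad \nu=\ln(3+\epsilon n/d),
\]
and $\gamma_0>0$ is a sufficiently small absolute constant.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $d\ge1$, $0<\gamma\le\gamma_0$, $0<\epsilon\le1$ and $0\le\delta\le\gamma/n^2$. The smallest loss of an $(\epsilon,\delta)$-DP algorithm is $\Theta(\min\{n,\Phi/\epsilon\})$, where
\[
\Phi=\min\Big\{\sqrt{d\ell/\gamma},\ \ \ell+d\ln\Big(2+\frac{\nu}{\gamma d}\Big),\ \ d\ln\frac1\gamma\Big\}.
\]
This loss is attained in time $O(nd\sqrt{\ln(n)/\gamma})$ if $d\ge\ell/\gamma$, and in time $n\cdot(1/\gamma)^{O(d)}+O(nd\sqrt{\ln(n)/\gamma})$ in general.
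\end{theorem}

Thus the loss grows like $\gamma^{-1/2}$ until it reaches $d/\epsilon$, and grows at most logarithmically after that. It also depends, slightly, on the total number of points. For example, with $\epsilon=1$, $\gamma=1/d$, $n=d^2$ and $\delta=d^{-5}$, the optimal loss is $\Theta(d\log\log d)$. The third term of $\Phi$ is what the exponential mechanism gives on a net, and we claim no novelty for that upper bound.

The formal results of~\cite{MS22} are stated for zero-concentrated DP (zCDP). For that notion we prove the following.

\begin{theorem}\label{thm:zcdp}
Let $n\ge2$ and $\gamma,\rho,\beta\in(0,1]$. Given a warm start, there are $\rho$-zCDP algorithms that with probability at least $1-\beta$ return a ball of radius at most $(1+\gamma)\ropt$ which misses
\begin{enumerate}
\item[(i)] $O\Big(\sqrt{\frac{d+\ln(1/\beta)}{\gamma\rho}}\Big)$ points in the curator model, in time $O(nd\sqrt{\ln(n)/\gamma})$;
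\item[(ii)] $O\Big(\sqrt{\frac{n(d+\ln(1/(\gamma\beta)))}{\gamma\rho}}\Big)$ points in the local model, in $O(1/\gamma)$ rounds and time $O(nd/\gamma)$.
\end{enumerate}
If $\gamma\le\gamma_0$ and $d\ge1/\gamma$, then the smallest loss is $\Theta(\min\{n,\sqrt{d/(\gamma\rho)}\})$ in the curator model and $\Theta(\min\{n,\sqrt{nd/(\gamma\rho)}\})$ in the local model, with any number of rounds.
\end{theorem}

After the preliminaries, Section~\ref{sec:acc} minimizes the average of the $t$ largest squared distances by an accelerated method that tolerates noise. Section~\ref{sec:dp} makes this method private. Section~\ref{sec:low} obtains the second term of $\Phi$. It measures how much the squared radius drops when a few more points are discarded. This one number bounds both the size of the region that contains the good centers and the precision needed inside that region. Section~\ref{sec:lower} proves the lower bounds by placing independent secrets in orthogonal subspaces. Section~\ref{sec:local} treats the local model, and Section~\ref{sec:open} lists what remains open.

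\paragraph{Comparison with the ERM and LP Baselines.}
The analysis of~\cite{MS22} brings the center within $\gamma\ropt$ of $\topt$, which takes $\tilde O(\gamma^{-2})$ steps. We only bring the value of a strongly convex objective within $\gamma\ropt^2$ of its minimum. That objective behaves like an empirical risk on $t$ points, so the strongly convex rate $d/(\rho t^2)$ of private empirical risk minimization (ERM)~\cite{BST14} suggests $t\approx\sqrt{d/(\gamma\rho)}$.

For a given radius, the MEB problem is also a cone program with one private constraint per point. Recent polynomial-time solvers for private cone programs~\cite{CZ26} and linear programs (LPs) with a margin~\cite{ENNV26} violate $\tilde O(d^{3/2}\sqrt{\log(1/\gamma)}/\epsilon)$ constraints. Up to logarithmic factors, this is below the loss of our fPTAS only when $\gamma<d^{-2}$, and it exceeds the optimum of Theorem~\ref{thm:main} by at least $\sqrt d$.

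\paragraph{Sources of the Techniques.}
The average of the largest losses is the conditional value at risk~\cite{RU00}, whose private optimization is studied in~\cite{Man26}. Capping multiplicative weights to control sensitivity comes from~\cite{HRRU14,BCS20}, and was applied to the John ellipsoid in~\cite{MOS26}. Acceleration by an optimistic player in a weighted game is due to Wang and Abernethy~\cite{WA18}. Without privacy, time $\tilde O(nd/\sqrt\gamma)$ and better is known for the MEB problem~\cite{ALY16}. Our high-probability bounds absorb the variance of the noise into the error, as in~\cite{HLR19}. Lemma~\ref{lem:gap} is a variant of the selection mechanisms of~\cite{CHS14,DR19}.

The lower bounds use packing~\cite{HT10,BS16}, fingerprinting~\cite{BUV14}, and the group-privacy device by which Steinke and Ullman~\cite{SU16} gain a factor $\sqrt\ell$. Case~1 of Lemma~\ref{lem:lbc} is the coordinate-wise packing that Chu and Zhang~\cite{CZ26} use for LPs, carried over to balls. The local lower bound uses the product structure of transcripts, as in~\cite{DuR19,JMNR19}.

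\section{Preliminaries}

\paragraph{Notation.}
A dataset is a tuple $P=(x_1,\dots,x_n)$, and $B(\theta,r)$ is a closed Euclidean ball. For $u\in\R$ let
\[
N_u(\theta)=|\{i:\|x_i-\theta\|^2>u\}|.
\]
All implied constants are absolute. Running times count real-number operations and random draws. We will use the identity
\begin{equation}\label{eq:conv}
\|x-(1-\lambda)a-\lambda b\|^2=(1-\lambda)\|x-a\|^2+\lambda\|x-b\|^2-\lambda(1-\lambda)\|a-b\|^2 .
\end{equation}

\paragraph{Normalization.}
Each of our algorithms first projects every point onto $B(\theta_0,11r_0)$ and rescales this ball to $B(0,1)$. If the warm start is valid, the projection moves no point, and $\ropt\ge1/44$ after rescaling. Put $\eta=\gamma/2000$. Then $r^2\le\ropt^2+2\eta$ implies $r\le(1+\gamma)\ropt$. So in the upper bounds we assume $P\subset B(0,1)$ and prove this additive guarantee.

\paragraph{Gaussian and Spherical Distributions.}
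We use the following facts, where $b>0$ and $e$ is a unit vector.
\begin{enumerate}
\item[(F1)] If $\xi\sim\calN(0,I_m)$, then $\Pr[\|\xi\|^2>2m+3b]\le\exp(-b)$, and $\|\xi\|^2\in[0.9m,1.1m]$ except with probability $2\exp(-\Omega(m))$~\cite{LM00}.
\item[(F2)] Suppose that, given the past, $X_s\sim\calN(0,v_s)$, where the past determines $v_s$. For a fixed $\lambda>0$, with probability at least $1-\exp(-b)$ we have $\sum_sX_s\le\frac\lambda2\sum_sv_s+b/\lambda$. This is Markov's inequality for $\exp(\lambda\sum X_s-\frac{\lambda^2}2\sum v_s)$, which has mean $1$.
\item[(F3)] If $z$ is uniform on the unit sphere or in the unit ball of $\R^m$, then $\Pr[\ip ze\ge y]\le\exp(-my^2/2)$ for $y\ge0$~\cite[Lemma~2.2]{Ball97}.
\item[(F4)] If $z$ is uniform on the unit sphere of $\R^m$, $m\ge2$ and $\zeta\le1$, then $\Pr[\|z-e\|\le\zeta]\le(2\zeta)^{m-1}$. Indeed, let $\omega_m$ be the volume of the unit ball. The cone over the cap lies in a cylinder of volume $\omega_{m-1}\zeta^{m-1}$, and $\omega_m\ge2\omega_{m-1}/m$.
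\end{enumerate}
For $\alpha\le1$, the unit ball and the unit sphere of $\R^m$ contain $\alpha$-nets of size at most $(3/\alpha)^m$.

\paragraph{Differential Privacy.}
Two datasets are neighbors if they differ in one position. An algorithm $\calM$ is $(\epsilon,\delta)$-DP if $\Pr[\calM(P)\in S]\le e^\epsilon\Pr[\calM(P')\in S]+\delta$ for all neighbors and all events $S$. It is $\rho$-zCDP if the R\'enyi divergence of each order $\alpha>1$ between $\calM(P)$ and $\calM(P')$ is at most $\alpha\rho$. In both notions the parameters add under adaptive composition. We use three facts from~\cite{BS16}. Adding $\calN(0,\sigma^2I)$ to a function of $L_2$-sensitivity $G$ is $\frac{G^2}{2\sigma^2}$-zCDP. A $\rho$-zCDP algorithm is $(\rho+2\sqrt{\rho\ell},\delta)$-DP. On datasets that differ in $g$ positions, its output laws have KL divergence at most $g^2\rho$.

We also use two $\epsilon$-DP mechanisms that act on $K$ scores of sensitivity $1$~\cite[\S3.4, \S3.6]{DR14}. Each guarantee holds with probability $0.99$. The \emph{exponential mechanism} selects a score within $2\ln(100K)/\epsilon$ of the smallest. The \emph{sparse vector} mechanism scans the scores for one below a threshold $\tau$. Every score it passes is at least $\tau-E$, and a score at which it stops is at most $\tau+E$, where $E=8\ln(200K)/\epsilon$.

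In the \emph{local model}, user $i$ holds $x_i$ and her own independent coins. Users post messages on a public transcript, which may include public coins. The transcript so far determines who speaks next, and a user may speak many times. The full transcript determines the output and must be $\rho$-zCDP.

\section{A Noise-Tolerant Accelerated fPTAS for the MEB Problem}\label{sec:acc}

Fix an integer $1\le t<n$, and let $W=\{w\in[0,1/t]^n:\sum_iw_i=1\}$. For $w\in W$ define
\[
L(\theta,w)=\sum_iw_i\|x_i-\theta\|^2,\qquad \mu(w)=\sum_iw_ix_i,\qquad H(w)=\sum_iw_i\ln(nw_i).
\]
Then $0\le H(w)\le\ln(n/t)$ and
\begin{equation}\label{eq:bv}
L(\theta,w)=L(\mu(w),w)+\|\theta-\mu(w)\|^2 .
\end{equation}
The function $F(\theta)=\max_{w\in W}L(\theta,w)$ is the average of the $t$ largest squared distances from $\theta$. Hence $F(\topt)\le\ropt^2$, and $N_u(\theta)<t$ whenever $u\ge F(\theta)$. Algorithm~\ref{alg:acc} minimizes $F$, and its iterates depend on the data only through noisy weighted means. We write $A_s=s(s+1)/2$.

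\begin{algorithm}[ht]
\caption{Accelerated Center}\label{alg:acc}
\textbf{Input:} $P\subset B(0,1)$, integers $t<n$ and $T$, a noise level $\sigma>0$.
\begin{algorithmic}[1]
\State $\tilde\mu^0\gets0$
\For{$s=1,\dots,T$}
\State $\theta^s\gets\big(s\tilde\mu^{s-1}+\sum_{j=1}^{s-1}j\tilde\mu^j\big)/A_s$
\State $w^s\gets\arg\max_{w\in W}\ \sum_{j=1}^sjL(\theta^j,w)-8H(w)$
\State $\tilde\mu^s\gets\mu(w^s)+\xi^s$, where $\xi^s\sim\calN(0,\sigma^2I_d)$
\EndFor
\State \Return $\bar\theta=\sum_{s=1}^Ts\theta^s/A_T$
\end{algorithmic}
\end{algorithm}

By the optimality conditions, the weights have the form
\begin{equation}\label{eq:weights}
w_i^s=\min\{1/t,\ \kappa e^{z_i/8}\},\qquad z_i=\sum_{j\le s}j\|x_i-\theta^j\|^2,
\end{equation}
where $\kappa>0$ makes them sum to $1$. The scores $z_i$ can be updated incrementally, and $\kappa$ can be found in $O(n)$ time by repeated median selection~\cite{HW01}. So an iteration takes $O(nd)$ time.

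\begin{theorem}\label{thm:acc}
For every $b>0$, with probability at least $1-2e^{-b}$,
\[
F(\bar\theta)\le\ropt^2+\frac{32\ln(en/t)}{T^2}+\frac{208\,\sigma^2(d+b)}{T}.
\]
\end{theorem}

The theorem rests on an inequality that holds for every value of the noise. Sums over $s$ run from $1$ to $T$.

\begin{lemma}\label{lem:regret}
For all $\theta\in\R^d$ and $w\in W$,
\[
\sum_ss\big(L(\theta^s,w)-L(\theta,w^s)\big)\le8\ln(en/t)+16\sum_s\|\xi^s\|^2+2\sum_ss\ip{\xi^s}{\theta^s-\theta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
By the minimax theorem, $L$ has a saddle point $(\theta^*,w^*)$ on $B(0,1)\times W$, of value $F^*\le\ropt^2$. Thus $L(\theta^*,w)\le F^*$ for all $w\in W$. By~\eqref{eq:bv}, $\theta^*=\mu(w^*)$ and $L(\theta,w^*)=F^*+\|\theta-\theta^*\|^2$. Put
\[
G=\max_{w\in W}\sum_ss\big(L(\theta^s,w)-F^*\big),\qquad V=\sum_ss\|\theta^s-\theta^*\|^2 .
\]
Taking $w=w^*$ shows that $V\le G$. Convexity gives $F(\bar\theta)-F^*\le G/A_T$.

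The terms $2s\ip{\xi^s}{\theta^s-\theta^*}$ are conditionally Gaussian, and their variances sum to at most $4\sigma^2TV$. Apply (F2) with $\lambda=1/(4\sigma^2T)$, together with (F1). With probability at least $1-2e^{-b}$,
\[
2\sum_ss\ip{\xi^s}{\theta^s-\theta^*}\le\frac V2+4\sigma^2Tb,\qquad\sum_s\|\xi^s\|^2\le\sigma^2(2dT+3b).
\]
Lemma~\ref{lem:regret} with $\theta=\theta^*$ then gives $G\le8\ln(en/t)+52\sigma^2T(d+b)+G/2$. Solve for $G$ and divide by $A_T\ge T^2/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Let $R_s(w)=\sum_{j\le s}jL(\theta^j,w)-8H(w)$. The uniform vector $w^0$ maximizes $R_0$, with value $0$. Put $D=\sum_s\|w^s-w^{s-1}\|_1^2$. By Pinsker's inequality $H$ is $1$-strongly convex in the $L_1$-norm. Since $w^{s-1}$ maximizes $R_{s-1}$,
\[
R_s(w^s)=R_{s-1}(w^s)+sL(\theta^s,w^s)\le R_{s-1}(w^{s-1})-4\|w^s-w^{s-1}\|_1^2+sL(\theta^s,w^s).
\]
Summing, and using $R_T(w)\le R_T(w^T)$, we get
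\begin{equation}\label{eq:wreg}
\sum_ss\big(L(\theta^s,w)-L(\theta^s,w^s)\big)\le8\ln(n/t)-4D .
\end{equation}

Next let $E_s=\min_y\sum_{j=1}^sj\|y-\tilde\mu^j\|^2$. The minimizer is $c^s=\sum_{j=1}^sj\tilde\mu^j/A_s$; set $E_0=0$ and $c^0=0$. With $a_s=s/A_s$,
\[
E_s-E_{s-1}=\min_y\big(A_{s-1}\|y-c^{s-1}\|^2+s\|y-\tilde\mu^s\|^2\big)=s(1-a_s)\|\tilde\mu^s-c^{s-1}\|^2 .
\]
We have $\theta^s=(1-a_s)c^{s-1}+a_s\tilde\mu^{s-1}$ and $sa_s\le2$, so by convexity
\[
s\|\theta^s-\tilde\mu^s\|^2\le E_s-E_{s-1}+2\|\tilde\mu^s-\tilde\mu^{s-1}\|^2 .
\]
Define $\xi^0=-\mu(w^0)$, so that $\tilde\mu^0=\mu(w^0)+\xi^0$ and $\|\xi^0\|\le1$. Since $\|x_i\|\le1$, the last term is at most $4\|w^s-w^{s-1}\|_1^2+8\|\xi^s\|^2+8\|\xi^{s-1}\|^2$. Summing, and using $E_T\le\sum_ss\|\theta-\tilde\mu^s\|^2$, we get
\begin{equation}\label{eq:treg}
\sum_ss\big(\|\theta^s-\tilde\mu^s\|^2-\|\theta-\tilde\mu^s\|^2\big)\le4D+8+16\sum_s\|\xi^s\|^2 .
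\end{equation}
Finally, by~\eqref{eq:bv},
\[
L(\theta^s,w^s)-L(\theta,w^s)=\|\theta^s-\tilde\mu^s\|^2-\|\theta-\tilde\mu^s\|^2+2\ip{\xi^s}{\theta^s-\theta}.
\]
Adding~\eqref{eq:wreg} and~\eqref{eq:treg} cancels $D$ and proves the lemma.
\end{proof}

\section{A Differentially Private fPTAS for the MEB Problem}\label{sec:dp}

Algorithm~\ref{alg:acc} needs no guess of the radius. We can therefore run it once, and afterwards read the radius from a noisy histogram.

\begin{algorithm}[ht]
\caption{Accelerated Private MEB}\label{alg:dp}
\textbf{Input:} $P\subset B(0,1)$ and $\eta,\rho,\beta\in(0,1]$.
\begin{algorithmic}[1]
\State $b\gets\ln(3/\beta)$ and $t\gets\lceil60\sqrt{(d+b)/(\eta\rho)}\rceil$. If $t\ge n$, \Return $B(0,0)$.
\State $T\gets\lceil\sqrt{128\ln(en/t)/\eta}\rceil$, \ $\sigma^2\gets4T/(\rho t^2)$, \ $J\gets\lceil2/\eta\rceil+1$
\State Run Algorithm~\ref{alg:acc} to obtain $\bar\theta$.
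\State Let $u_j=j\eta/2$ for $0\le j\le J$, and $u_{J+1}=\infty$.
\State For $0\le j\le J$, set $\tilde n_j\gets|\{i:\|x_i-\bar\theta\|^2\in(u_j,u_{j+1}]\}|+\calN(0,2/\rho)$.
\State \Return $B(\bar\theta,\sqrt{u_j})$ for the least $j$ with $\tilde n_j+\dots+\tilde n_J\le2t$ (or $j=J$ if there is none).
\end{algorithmic}
\end{algorithm}

\subsection{Privacy Analysis}

\begin{lemma}
Algorithm~\ref{alg:dp} is $\rho$-zCDP.
\end{lemma}
\begin{proof}
Fix $\tilde\mu^1,\dots,\tilde\mu^{s-1}$, and hence $\theta^1,\dots,\theta^s$. Consider neighbors that differ in position $1$, with weights $w,w'$ in iteration $s$ and normalizers $\kappa\le\kappa'$. For $i\ne1$ the score $z_i$ in~\eqref{eq:weights} is the same in both, so $w_i'\ge w_i$. Therefore
\[
\Big\|\sum_iw_i'x_i'-\sum_iw_ix_i\Big\|\le\sum_{i\ne1}(w_i'-w_i)+w_1'+w_1=2w_1\le\frac2t .
\]
So releasing $\tilde\mu^s$ is $\frac{\rho}{2T}$-zCDP. The histogram has $L_2$-sensitivity $\sqrt2$, so releasing it is $\frac\rho2$-zCDP. Composition completes the proof.
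\end{proof}

\subsection{Utility Analysis}

\begin{lemma}
With probability at least $1-\beta$, Algorithm~\ref{alg:dp} returns a ball of squared radius at most $\ropt^2+\eta$ that misses at most $3t$ points.
\end{lemma}
\begin{proof}
Assume $t<n$. The first error term of Theorem~\ref{thm:acc} is at most $\eta/4$. The second equals $832(d+b)/(\rho t^2)\le\eta/4$. So $F(\bar\theta)\le\ropt^2+\eta/2$, except with probability $2\beta/3$.

The sum $\tilde n_j+\dots+\tilde n_J$ equals $N_{u_j}(\bar\theta)$ plus a partial sum of $J+1\le5/\eta$ independent Gaussians. By the maximal inequality for Gaussian random walks, all these errors are at most $t$ in absolute value, except with probability $2\exp(-t^2\eta\rho/20)\le\beta/3$. The least $u_j\ge\ropt^2+\eta/2$ has $j\le J$, $u_j\le\ropt^2+\eta$ and $N_{u_j}(\bar\theta)<t$, so it passes the test. Any index that passes the test has $N_{u_j}(\bar\theta)\le3t$.
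\end{proof}

The running time is $O(ndT+1/\eta)=O(ndT)$, because $n>t\ge\eta^{-1/2}$. This proves Theorem~\ref{thm:zcdp}(i). Setting $\rho=\epsilon^2/(9\ell)$ gives the first term of $\Phi$.

\begin{corollary}\label{cor:first}
For $\epsilon\le1$ and $0<\delta\le1/e$, there is an $(\epsilon,\delta)$-DP algorithm with loss $O(\sqrt{d\ell/\gamma}/\epsilon)$ and running time $O(nd\sqrt{\ln(n)/\gamma})$.
\end{corollary}

\section{A Differentially Private Algorithm for Low Dimension}\label{sec:low}

Selecting a center from a net of the unit ball costs $d\ln(1/\gamma)/\epsilon$ points. We reduce this cost by arranging that only a few candidates have a competitive score. The following rule then pays only for those.

Let $\calC$ be a finite set with a score $N:\calC\to\R$ of sensitivity $1$, and let $M\ge1$ be an integer. Let $\tau$ be the $(M+1)$-st smallest score, with $\tau=\infty$ if $|\calC|\le M$. The mechanism $\textsc{Select}(\calC,N,M,\epsilon,\delta)$ draws an element of $\calC\cup\{\bot\}$ with probability proportional to
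\[
p(c)=\max\{0,\ e^{-\epsilon N(c)/2}-e^{-\epsilon\tau/2}\},\qquad p(\bot)=\frac{9M}{\delta}e^{-\epsilon\tau/2}.
\]

Put $h=\eta/4$. Fix an $(h/4)$-net $\mathcal G\subset B(0,1)$ of size $(2/\eta)^{O(d)}$, and let $q(u)=\min_{\theta\in\mathcal G}N_u(\theta)$. This function has sensitivity $1$, is nonincreasing, and equals $n$ for $u<0$. Projecting a center onto $B(0,1)$ and rounding it to $\mathcal G$ increases its squared distance to each data point by at most $h$. Hence
\begin{equation}\label{eq:net}
q(u)\le N_{u-h}(\theta)\quad\text{for all }\theta\in\R^d,\qquad\text{and in particular}\qquad q(\ropt^2+h)=0 .
\end{equation}
In Algorithm~\ref{alg:low}, $C$ is a large absolute constant. If any step returns no answer, the algorithm outputs $B(0,0)$.

\begin{algorithm}[ht]
\caption{Low-Dimensional Private MEB}\label{alg:low}
\textbf{Input:} $P\subset B(0,1)$ and $\eta,\epsilon,\delta\in(0,1]$.
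\begin{algorithmic}[1]
\State $t\gets\frac C\epsilon\big(\ell+d\ln(2+\frac\nu{\eta d})\big)$. If $n\le15t$, \Return $B(0,0)$.
\State Run sparse vector twice on $q(0),q(h),\dots,q(h\lfloor2/h\rfloor)$, with thresholds $t$ and $10t$ and budget $\epsilon/4$ each. Let $u_1,u_2$ be the arguments at which the runs stop.\label{line:svt}
\State $u_2\gets\min\{u_1,u_2\}$, \ $\Delta\gets u_1-u_2+2h$
\State $s\gets\big(\Delta\min\{\frac12,\frac{d\Delta}{128\nu}\}\big)^{1/2}$, \ $M\gets\lceil2100(9\sqrt\Delta/s)^d\rceil$
\State Let $\calC$ consist of $\lceil20(2/s)^d\rceil$ independent uniform points of $B(0,2)$.
\State $\theta'\gets\textsc{Select}(\calC,N_{u_1+\Delta},M,\epsilon/4,\delta)$
\State Choose $\theta\in\calC\cap B(\theta',6\sqrt\Delta)$ by the exponential mechanism with score $N_{u_2+\Delta}$ and budget $\epsilon/4$.
\State \Return $B(\theta,\sqrt{u_2+\Delta})$
\end{algorithmic}
\end{algorithm}

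\subsection{Privacy Analysis}

\begin{lemma}\label{lem:gap}
For $\epsilon,\delta\in(0,1]$, \textsc{Select} is $(\epsilon,\delta)$-DP. Suppose that some score is at most $s_1$, and that at most $M$ scores are at most $s_2$. Then it returns an element of score at most $s_2$, except with probability $\frac{10M}\delta e^{-\epsilon(s_2-s_1)/2}$.
\end{lemma}
\begin{proof}
Let $Z$ be the total weight, and use primes for a neighboring dataset. We have $|\tau-\tau'|\le1$, so $p(\bot)\le e^{\epsilon/2}p'(\bot)$. At most $M$ elements $c\in\calC$ have positive weight, and each has $p(c)\le e^{\epsilon/2}(p'(c)+e^{-\epsilon\tau'/2})$. So every set $S$ of outcomes satisfies $p(S)\le e^{\epsilon/2}(p'(S)+\delta Z'/9)$. Exchanging the datasets gives $Z'\le e^{\epsilon/2}(1+\delta/9)Z$. Therefore
\[
\frac{p(S)}Z\le e^\epsilon\Big(1+\frac\delta9\Big)\Big(\frac{p'(S)}{Z'}+\frac\delta9\Big)\le e^\epsilon\frac{p'(S)}{Z'}+\delta .
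\]
For the second part, $\tau>s_2$, so the unwanted outcomes have total weight at most $(M+9M/\delta)e^{-\epsilon s_2/2}$. The best element and $\bot$ together have weight at least $e^{-\epsilon s_1/2}$.
\end{proof}

\begin{corollary}
Algorithm~\ref{alg:low} is $(\epsilon,\delta)$-DP.
\end{corollary}
\begin{proof}
The set $\calC$ and all parameters depend on the data only through $u_1$ and $u_2$. The algorithm thus composes three $\frac\epsilon4$-DP steps with one $(\frac\epsilon4,\delta)$-DP step.
\end{proof}

\subsection{Utility Analysis}

\begin{lemma}\label{lem:low}
With probability at least $0.9$, Algorithm~\ref{alg:low} returns a ball of squared radius at most $\ropt^2+\eta$ that misses at most $15t$ points.
\end{lemma}
\begin{proof}
Assume $n>15t$.

\emph{The two radii.} We have $\ln(2/\eta)=\ln(2d)+\ln\frac1{\eta d}=O(d\ln(2+\frac\nu{\eta d}))$. So with probability $0.98$, both runs in line~\ref{line:svt} have error less than $t$. Both then stop, since the last score is $0$, and
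\[
q(u_1)\le2t,\qquad q(u_1-h)>0,\qquad q(u_2)\le11t,\qquad q(u_2-h)>9t .
\]
These inequalities survive the replacement of $u_2$ by $\min\{u_1,u_2\}$. By~\eqref{eq:net}, $u_1<\ropt^2+2h$. The returned squared radius is therefore $u_2+\Delta=u_1+2h\le\ropt^2+\eta$. Also $\eta/2\le\Delta\le2$, so $s\le1$. Since $u_1-\Delta=u_2-2h$, \eqref{eq:net} also gives
\begin{equation}\label{eq:nobetter}
N_{u_1-\Delta}(y)>9t\qquad\text{for all }y\in\R^d .
\end{equation}
Fix $a,b\in\mathcal G$ with $N_{u_1}(a)\le2t$ and $N_{u_2}(b)\le11t$.

\emph{Centers with a low score are near $a$.} Suppose $N_{u_1+\Delta}(y)\le7t$. By~\eqref{eq:conv}, all but $9t$ points have squared distance at most $u_1+\Delta/2-\|y-a\|^2/4$ from the midpoint of $a$ and $y$. By~\eqref{eq:nobetter} this quantity exceeds $u_1-\Delta$. Hence
\begin{equation}\label{eq:near}
N_{u_1+\Delta}(y)\le7t\quad\Longrightarrow\quad\|y-a\|<\sqrt{6\Delta}<3\sqrt\Delta .
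\end{equation}

\emph{A center for the smaller radius lies near $a$.} We claim that some $a'\in B(0,1)$ has $\|a'-a\|\le2\sqrt\Delta$ and $N_{u_2}(a')\le13t$. If $\|a-b\|\le2\sqrt\Delta$, take $a'=b$. Otherwise let $\lambda=\sqrt\Delta/\|a-b\|<1/2$ and $a'=(1-\lambda)a+\lambda b$. Then $\|a'-a\|=\sqrt\Delta$ and $\lambda(1-\lambda)\|a-b\|^2\ge\Delta$. By~\eqref{eq:conv}, all but $13t$ points have squared distance at most $u_1-\Delta\le u_2$ from $a'$.

\emph{The candidates.} For $c\in B(0,1)$, call $y\in B(c,s)$ a \emph{proxy} for $c$ if $\|x-y\|^2\le\|x-c\|^2+\Delta$ for all but $t$ data points $x$. Let $y=c+z$ with $z$ uniform in $B(0,s)$. Since $s^2\le\Delta/2$, the inequality can fail for $x$ only if $\ip{c-x}z>\Delta/4$. As $\|c-x\|\le2$, (F3) bounds the probability of this by
\[
\exp\Big(-\frac{d\Delta^2}{128s^2}\Big)\le e^{-\nu}\le\frac d{\epsilon n}\le\frac t{2n}.
\]
By Markov's inequality, proxies fill at least half of $B(c,s)$. Each candidate is thus a proxy for $c$ with probability at least $\frac12(s/2)^d$. So, except with probability $2e^{-10}$, $\calC$ contains proxies for both $a$ and $a'$.

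The expected number of candidates in $B(a,9\sqrt\Delta)$ is at most $21(9\sqrt\Delta/s)^d$. With probability $0.99$ there are at most $M$ of them. Moreover $\Delta/s^2\le\max\{2,256\nu/(\eta d)\}$, so $\ln M=O(d\ln(2+\frac\nu{\eta d}))$.

\emph{The two selections.} In \textsc{Select}, the proxy for $a$ has score at most $3t$. By~\eqref{eq:near}, at most $M$ candidates have score at most $7t$. For large $C$, Lemma~\ref{lem:gap} and~\eqref{eq:near} give $\|\theta'-a\|\le3\sqrt\Delta$ with probability $0.99$. The ball $B(\theta',6\sqrt\Delta)$ then lies inside $B(a,9\sqrt\Delta)$, so it holds at most $M$ candidates. It contains the proxy for $a'$, which is within $3\sqrt\Delta$ of $a$ and has $N_{u_2+\Delta}\le14t$. With probability $0.99$ the exponential mechanism returns a center of score at most $15t$. The failure probabilities sum to less than $0.1$.
\end{proof}

\begin{corollary}\label{cor:upper}
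The upper bound and the running times in Theorem~\ref{thm:main} hold.
\end{corollary}
\begin{proof}
Loss $n$ is trivial. Corollary~\ref{cor:first} and Lemma~\ref{lem:low} give the first two terms of $\Phi$. For the third, set $t=Cd\ln(2/\eta)/\epsilon$, compute $u_1$ as in line~\ref{line:svt}, and run the exponential mechanism on all of $\mathcal G$ with score $N_{u_1}$ and budget $\epsilon/2$. This is $(\epsilon,0)$-DP. As above, with probability $0.98$ we have $u_1<\ropt^2+2h$ and the chosen center has $N_{u_1}\le3t$.

If $d\ge\ell/\gamma$, then the first term is at most $d$ and the others are $\Omega(d)$, so Corollary~\ref{cor:first} suffices. Algorithm~\ref{alg:low} is needed only when $\nu\le d$, since otherwise the third term is smaller than the second. In that case $s=\Omega(\eta)$. So both algorithms of this section run in time $n\cdot(1/\gamma)^{O(d)}$.
\end{proof}

\section{Matching Lower Bounds for the MEB Problem}\label{sec:lower}

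All instances below lie in $B(0,2)$ and have $\ropt\ge1/2$, so $(\theta_0,r_0)=(0,2)$ is a warm start for them. Positions that we do not specify hold the origin. A ball is \emph{small} if its radius is at most $(1+\gamma)\ropt$.

Until Section~\ref{sec:zlb} we assume the hypotheses of Theorem~\ref{thm:main}, and $t^*$ denotes the smallest loss of an $(\epsilon,\delta)$-DP algorithm. We may assume $\delta>0$, because a small enough positive $\delta$ gives the same $\Phi$ as $\delta=0$. From $\delta\le\gamma/n^2$ we get
\begin{equation}\label{eq:delta}
n\le e^{\ell/2},\qquad n\delta\le e^{-\ell/2},\qquad\ell\ge\ln(1/\gamma),\qquad\ell\ge\nu .
\end{equation}
Let $\nu'=\min\{\nu,d\}$ and $X=\nu'/(\gamma d)$, and let $X_0$ be a large absolute constant. We prove three bounds.

\begin{lemma}\label{lem:lba}
$t^*=\Omega(\min\{n,\Psi_1/\epsilon\})$, where $\Psi_1=\min\{\ell,d\ln(1/\gamma)\}$.
\end{lemma}
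\begin{lemma}\label{lem:lbb}
$t^*=\Omega(\min\{n,\Psi_2/\epsilon\})$, where $\Psi_2=\min\{d,\sqrt{d\ell/\gamma}\}$.
\end{lemma}
\begin{lemma}\label{lem:lbc}
If $X\ge X_0$, then $t^*=\Omega(\min\{n,\Psi_3/\epsilon\})$, where $\Psi_3=d\ln X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:upper}, only the lower bound remains. If $\ell\ge d\ln(2+\frac\nu{\gamma d})$, then $\Phi\le2\Psi_1$. Otherwise $\Phi\le\min\{\sqrt{d\ell/\gamma},\,2d\ln(2+X)\}$, by the second term of $\Phi$ when $\nu\le d$ and by the third when $\nu>d$. This is $O(\Psi_2)$ if $X<X_0$, and $O(\Psi_3)$ if $X\ge X_0$.
\end{proof}

\subsection{Guessing a Secret}

\begin{claim}\label{clm:guess}
Let $v$ be a random secret and let $E_v$ be sets of outputs, with $\Pr_v[o\in E_v]\le p<1$ for every fixed output $o$. Let the output have law $\pi_v$ given $v$, and let $p^*$ be the overall probability that it lies in $E_v$.
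\begin{enumerate}
\item[(i)] Suppose $\pi_v$ is the law of $\calM(P_v)$, where $\calM$ is $(\epsilon,\delta)$-DP and the datasets $P_v$ agree outside $g$ fixed positions. Then $p^*\le e^{g\epsilon}(p+g\delta)$.
\item[(ii)] Suppose one law $\pi_0$ satisfies $\KL(\pi_v\|\pi_0)\le\kappa$ for all $v$. Then $p^*\le(\kappa+\ln2)/\ln(1/p)$.
\end{enumerate}
\end{claim}
\begin{proof}
For (i), let $\pi_0$ be the law for one fixed value of the secret. In both parts $\mathbb E_v\pi_0(E_v)\le p$. Group privacy gives $\pi_v(E_v)\le e^{g\epsilon}(\pi_0(E_v)+g\delta)$, and averaging proves (i). For (ii), apply data processing to the two joint laws of $(v,o)$ and the event $o\in E_v$. This gives $\kappa\ge p^*\ln(1/p)-\ln2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lba}]
By~\eqref{eq:delta}, $\Psi_1\ge\ln(1/\gamma_0)$ is large. Let $g=\min\{\lfloor n/2\rfloor,\lfloor\Psi_1/(16\epsilon)\rfloor\}\ge1$. Draw $v$ uniformly from $B(0,1)$, and take $g$ copies of each of $v+e_1$ and $v-e_1$. Then $\ropt=1$. A small ball $B(\theta,r)$ that misses fewer than $g$ points contains both locations, so $\|\theta-v\|^2\le r^2-1\le3\gamma$. For fixed $\theta$ this has probability at most $(3\gamma)^{d/2}\le e^{-\Psi_1/4}$. By Claim~\ref{clm:guess}(i) and~\eqref{eq:delta}, a private algorithm finds such a ball with probability at most $e^{\Psi_1/8}(e^{-\Psi_1/4}+e^{-\ell/2})<2/3$. Hence $t^*\ge g$.
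\end{proof}

The remaining instances are built in $k$ mutually orthogonal subspaces $V_1,\dots,V_k$ of dimension $m$. The points placed in $V_j$ form \emph{block} $j$. For a center $\theta$, let $\theta_{(j)}$ be its projection on $V_j$, and let $u_j=\theta_{(j)}/\|\theta_{(j)}\|$, with $u_j=0$ if $\theta_{(j)}=0$.

When $n$ is too small for a construction with $k$ blocks and size parameter $g$, we \emph{shrink it to size $n'$}. That is, we keep $m$, replace $g$ by $\min\{g,n'\}$, and then replace $k$ by $\min\{k,\lfloor n'/g\rfloor\}$. The new product $kg$ is at most $n'$, and at least half the smaller of $n'$ and the old product.

\subsection{The High-Dimensional Bound}

With $k$ orthogonal clusters on the unit sphere, the optimal squared radius is $1-\Omega(1/k)$. For $k$ up to order $1/\gamma$, a small ball has to realize part of this saving, so its center must lean towards the clusters it covers. Say that block $j$ is \emph{hit} if it contains a point $x$ with $\ip x{u_j}\ge1/6$.

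\begin{claim}\label{clm:geom}
Let $k\le1/(24\gamma)$ and let $v_j\in V_j$ be unit vectors. Suppose that every point $x$ of block $j$ is a unit vector with $\ip x{v_j}\ge1/2$. For any small ball, all but at most $k/4$ of the blocks that have a covered point are hit.
\end{claim}
\begin{proof}
The center $\frac1{2k}\sum_jv_j$ has squared norm $\frac1{4k}$, and squared distance at most $1-\frac1{4k}$ from every data point. So a small ball $B(\theta,r)$ has $r^2\le1-\frac1{4k}+3\gamma\le1-\frac1{8k}$. If it covers a point $x$ of block $j$, then
\[
\ip x{\theta_{(j)}}\ge\frac12\Big(\|\theta\|^2+\frac1{8k}\Big)\ge\frac{\|\theta\|}{\sqrt{8k}},
\]
and $\theta_{(j)}\ne0$. At most $k/4$ indices have $\|\theta_{(j)}\|>2\|\theta\|/\sqrt k$. For any other index, $\ip x{u_j}\ge1/(2\sqrt8)>1/6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lbb}]
Let $C$ be a large constant. If $d<\lceil C\ell\rceil$, then $\Psi_2=O(\Psi_1)$ and Lemma~\ref{lem:lba} applies. Otherwise set
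\[
k=\Big\lfloor\min\Big\{\frac1{24\gamma},\frac d{\lceil C\ell\rceil}\Big\}\Big\rfloor,\quad m=\Big\lfloor\frac dk\Big\rfloor\ge C\ell,\quad b=\Big\lfloor\frac\ell{4\epsilon}\Big\rfloor,\quad g=b\Big\lfloor\frac1{50}\sqrt{\frac m\ell}\Big\rfloor .
\]
These are positive integers, and $kg=\Omega(\sqrt{kd\ell}/\epsilon)=\Omega(\Psi_2/\epsilon)$. Shrink to size $n-1$, so that the origin is a data point. We show that $t^*\ge kg/2$.

\emph{The instance.} Split the $g$ positions of each block into $D=\lceil g/b\rceil\le\frac1{50}\sqrt{m/\ell}$ groups of at most $b$ positions. Independently for each block $j$, draw independent standard Gaussian vectors $v,z_1,\dots,z_D\in V_j$. Put $y_i=v+z_i$, and fill group $i$ with copies of $y_i/\|y_i\|$.

Call the draw \emph{typical} if, in all blocks, all of $\|v\|^2$, $\|z_i\|^2$ and $\|y_i\|^2/2$ lie in $[0.9m,1.1m]$. There are at most $3n\le3e^{m/(2C)}$ conditions, so by (F1) the draw is typical with probability at least $0.99$. In a typical draw $\|y_i\|\ge\sqrt m$ and
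\[
\ip{y_i}v=\tfrac12\big(\|y_i\|^2+\|v\|^2-\|z_i\|^2\big)\ge0.8m\ge\tfrac12\|y_i\|\|v\| .
\]
So Claim~\ref{clm:geom} applies. A small ball that misses fewer than $kg/2$ points has a covered point in more than $k/2$ blocks, and thus hits more than $k/4$. If some private algorithm has loss less than $kg/2$, it follows that for some $j$
\begin{equation}\label{eq:hit}
\Pr[\text{the draw is typical and block $j$ is hit}]\ge0.99\cdot\tfrac23\cdot\tfrac14>0.16 .
\end{equation}

\emph{A block is rarely hit.} Fix $j$ and let $\tau=\frac32\sqrt\ell$. For a fixed vector $u$ with $\|u\|\le1$, we have $\Pr[\ip u{z_i}>\tau]\le e^{-9\ell/8}$. Condition on all the Gaussian vectors except $z_i$, and apply Claim~\ref{clm:guess}(i) to the positions of group $i$. Summing over $i$ and using~\eqref{eq:delta},
\[
\Pr[\exists i:\ip{u_j}{z_i}>\tau]\le e^{\ell/4}(ne^{-9\ell/8}+n\delta)\le2e^{-\ell/4}.
\]
The Gaussian vector $w=v-\sum_iz_i$ has covariance $(D+1)I$ on $V_j$ and is uncorrelated with every $y_i$. It is therefore independent of the whole input, and hence of $u_j$. So $\ip{u_j}w\le\tau\sqrt{D+1}$, except with probability $e^{-9\ell/8}$. Outside these two events, writing $y_i=w+z_i+\sum_{i'}z_{i'}$ gives, for every $i$,
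\[
\ip{u_j}{y_i}\le\tau\sqrt{D+1}+\tau(D+1)\le4D\tau\le0.12\sqrt m .
\]
In a typical draw, block $j$ is then not hit. So the probability in~\eqref{eq:hit} is at most $3e^{-\ell/4}$, a contradiction for small $\gamma_0$.
\end{proof}

\subsection{The Low-Dimensional Bound}

Here we use points to encode linear inequalities. For a unit vector $w$ and $|b|\le1/2$, let $x(w,b)=aw$, where $a=b+\sqrt{1+b^2}\in[\frac12,2]$.

\begin{claim}\label{clm:lin}
Suppose that every nonzero data point has the form $x(w,b)$, and that some $\theta^*$ with $\|\theta^*\|^2\le\gamma$ satisfies $\ip w{\theta^*}\ge b$ for all of them. If a small ball $B(\theta,r)$ covers $x(w,b)$, then $\ip w\theta\ge b-4\gamma$.
\end{claim}
\begin{proof}
Since $a^2=1+2ab$, we have $\|x(w,b)-\theta\|^2=1+\|\theta\|^2+2a(b-\ip w\theta)$ for every $\theta$. The center $\theta^*$ shows that $\ropt^2\le1+\gamma$, so $r^2\le(1+\gamma)^3\le1+4\gamma$. A covered point thus has $2a(b-\ip w\theta)\le4\gamma$, and $2a\ge1$.
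\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lbc}]
In both cases below, every point of a block is repeated $g$ times. A ball that misses fewer than $kg/2$ points therefore covers more than half of the blocks completely. We show that, for each block, a private algorithm returns a small ball that covers it completely with probability less than $1/3$. This implies $t^*\ge kg/2$. When we apply Claim~\ref{clm:guess} to one block, we condition on the secrets of the others.

\emph{Case 1: $X>\nu'^2$.} Then $\gamma d=\nu'/X<X^{-1/2}$. Take $k=d$, $m=1$ and $g=\lfloor\ln X/(16\epsilon)\rfloor$, and shrink to size $\lfloor n/2\rfloor$. Let $s=\sqrt{\gamma/d}$, and draw $v_1,\dots,v_k$ independently and uniformly from $[-s,s]$. Block $j$ consists of $x(e_j,v_j)$ and $x(-e_j,-v_j)$, which are at distance at least $2$.

Claim~\ref{clm:lin} applies with $\theta^*=\sum_jv_je_j$. So a small ball that covers block $j$ has $|\ip{e_j}\theta-v_j|\le4\gamma$. For fixed $\theta$ this has probability at most $4\gamma/s\le4X^{-1/4}$. Also $X\le1/\gamma$, so $n\delta\le X^{-1/2}$ by~\eqref{eq:delta}. Claim~\ref{clm:guess}(i), for $2g$ positions, bounds the probability of covering the block by $5X^{-1/8}<1/3$.

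\emph{Case 2: $X\le\nu'^2$.} Now $\nu'\ge\sqrt X$ is large, so $n$ is much larger than $d/\epsilon$. We use the spare positions for fixed points that confine each $\theta_{(j)}$ to a ball. A secret inequality then cuts a small cap from this ball. Set
\[
\alpha=X^{-1/4},\quad m=\Big\lfloor\frac{\nu'}{2\ln X}\Big\rfloor,\quad k=\Big\lfloor\frac dm\Big\rfloor,\quad s=\frac\gamma\alpha,\quad g=\Big\lfloor\frac{\nu'}{256\epsilon}\Big\rfloor .
\]
For large $X_0$ we have $g\ge1$, $2\le m\le d$ and $m\ge\nu'/(4\ln X)$. It follows that
\[
\frac{d\ln X}{512\epsilon}\le kg\le\frac{d\ln X}{64\epsilon},\qquad\gamma k\le\frac{4\ln X}X\le\alpha^2,\qquad ks^2\le\gamma .
\]
Fix an $\alpha$-net $\mathcal W_j$ of the unit sphere of $V_j$, of size at most $(3/\alpha)^m$. Draw $v_j$ uniformly from that sphere, independently for each $j$. Block $j$ consists of $x(v_j,s)$ and the points $x(w,-s)$ for $w\in\mathcal W_j$.

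The instance fits into $n$ positions. Indeed, $(4/\alpha)^m\le X^{m/2}\le e^{\nu/4}$ and $\ln X\le2\ln\nu$, so the number of positions used is at most
\[
kg(4/\alpha)^m\le\frac d\epsilon\,e^{\nu/4}\ln\nu<\frac d\epsilon(e^\nu-3)=n .
\]
In particular the origin is a data point, and $\|x(v_j,s)\|\ge1$ gives $\ropt\ge1/2$.

Claim~\ref{clm:lin} applies with $\theta^*=s\sum_jv_j$. Suppose that a small ball covers block $j$. Then $\ip{v_j}{\theta_{(j)}}\ge s(1-4\alpha)>0$. Choosing $w\in\mathcal W_j$ within $\alpha$ of $-u_j$ gives
\[
(1-\alpha)\|\theta_{(j)}\|\le-\ip w{\theta_{(j)}}\le s(1+4\alpha).
\]
Hence $\ip{v_j}{u_j}\ge(1-4\alpha)(1-\alpha)/(1+4\alpha)\ge1-9\alpha$, that is, $\|v_j-u_j\|^2\le18\alpha$. By (F4), for fixed $\theta$ this has probability at most
\[
(72\alpha)^{(m-1)/2}\le\alpha^{m/8}=X^{-m/32}\le e^{-\nu'/128}.
\]
Only $g$ positions depend on $v_j$. By Claim~\ref{clm:guess}(i) and~\eqref{eq:delta}, the probability of covering the block is at most $e^{\nu'/256}(e^{-\nu'/128}+e^{-\nu'/2})<1/3$.
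\end{proof}

\subsection{Concentrated Privacy}\label{sec:zlb}

\begin{lemma}\label{lem:zlb}
Let $n\ge2$, $\gamma\le\gamma_0$, $d\ge1/\gamma$ and $\rho\le1$. Every $\rho$-zCDP algorithm has loss $\Omega(\min\{n,\sqrt{d/(\gamma\rho)}\})$.
\end{lemma}
\begin{proof}
Let $k=\lfloor1/(1000\gamma)\rfloor$, $m=\lfloor d/k\rfloor\ge1000$ and $g=\lfloor\sqrt{m/(1000\rho)}\rfloor$. Then $kg=\Omega(\sqrt{d/(\gamma\rho)})$. Shrink to size $n-1$. Let block $j$ consist of $g$ copies of an independent uniform unit vector $v_j\in V_j$. By Claim~\ref{clm:geom}, an algorithm with loss less than $kg/2$ hits some fixed block $j$ with probability at least $\frac23\cdot\frac14=\frac16$.

By (F3), a fixed output has $\ip{v_j}{u_j}\ge1/6$ with probability at most $e^{-m/72}$. Condition on the other blocks and apply Claim~\ref{clm:guess}(ii) with $\kappa=g^2\rho\le m/1000$. We get
\begin{equation}\label{eq:fano}
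\Pr[\ip{v_j}{u_j}\ge1/6]\le\frac{72}m\Big(\frac m{1000}+\ln2\Big)<\frac18,
\end{equation}
a contradiction.
\end{proof}

\section{An Optimal Local-DP fPTAS for the MEB Problem}\label{sec:local}

A user cannot compute the normalizer $\kappa$ in~\eqref{eq:weights}. We therefore return to the update of~\cite{MS22}, which moves the center towards the mean of the uncovered points. We change it in two ways: the step size decreases, and the radius is lowered during a single run. Below, $\Pi$ is the projection onto $B(0,1)$.

\begin{algorithm}[ht]
\caption{Local Private MEB}\label{alg:local}
\textbf{Input:} $P\subset B(0,1)$ and $\eta,\rho,\beta\in(0,1]$.
\begin{algorithmic}[1]
\State $K\gets\lceil520/\eta\rceil$, \ $T\gets K+\lceil1/\eta\rceil$, \ $\sigma^2\gets5T/(2\rho)$
\State $b\gets\ln(2T/\beta)$, \ $t\gets\sigma\sqrt{n(2d+2+3b)}$
\State $\theta\gets0$, \ $u\gets1-\eta$, \ $s\gets1$, \ $B^*\gets B(0,1)$
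\For{$T$ rounds}
\State User $i$ sends $\mathbf 1\{\|x_i-\theta\|^2>u\}\cdot(1,x_i-\theta)+\calN(0,\sigma^2I_{d+1})$.
\State Let $(\tilde N,\tilde S)\in\R\times\R^d$ be the sum of the messages.
\If{$\tilde N\le2t$}
\State $B^*\gets B(\theta,\sqrt{\max\{u,0\}})$, \ $u\gets u-\eta$
\Else
\State $\theta\gets\Pi\big(\theta+\frac8s\cdot\tilde S/\tilde N\big)$, \ $s\gets s+1$ \Comment{a \emph{move}}
\EndIf
\EndFor
\State \Return $B^*$
\end{algorithmic}
\end{algorithm}

\begin{claim}
Algorithm~\ref{alg:local} is $\rho$-zCDP in the local model.
\end{claim}
\begin{proof}
Each message has $L_2$-sensitivity at most $\sqrt5$, so it is $\frac\rho T$-zCDP. Each user sends $T$ messages.
\end{proof}

\begin{lemma}\label{lem:localub}
With probability at least $1-\beta$, Algorithm~\ref{alg:local} returns a ball of squared radius at most $\ropt^2+2\eta$ that misses at most $3t$ points.
\end{lemma}
\begin{proof}
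By (F1), except with probability $\beta/2$, the total noise has norm at most $t$ in every round. On this event every stored ball misses at most $3t$ points. Moreover, at every move the true count $N$ satisfies $\frac12\le N/\tilde N\le\frac32$, and $\|\tilde S/\tilde N\|\le4$.

Let $\theta^s$ be the center just before move $s$, and let $Y_s=\|\theta^s-\topt\|^2$. Let $\zeta^s$ be the noise in $\tilde S$ at that move, divided by $\tilde N$. Summing over those moves $s\le K$ that take place, put
\[
V=\sum_ssY_s,\qquad Z=\sum_s2s\ip{\zeta^s}{\theta^s-\topt}.
\]
Given the past and the value $\tilde N>2t$, the term of $Z$ for move $s$ is a centered Gaussian of variance at most $s^2Y_sn\sigma^2/t^2\le KsY_s/(3b)$. By (F2) with $\lambda=b/K$, we have $Z\le V/6+K$, except with probability $\beta/2$.

Assume both events, and suppose that $u\ge\ropt^2+\eta$ at the end. Then this held throughout, and $u$ was lowered fewer than $1/\eta$ times. So there were at least $K$ moves. Every point $x$ counted at move $s$ satisfies
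\[
2\ip{x-\theta^s}{\topt-\theta^s}=\|x-\theta^s\|^2+Y_s-\|x-\topt\|^2\ge\eta+Y_s .
\]
Since $\Pi$ does not increase the distance to $\topt$,
\[
Y_{s+1}\le Y_s-\frac4s(\eta+Y_s)+\frac{16}s\ip{\zeta^s}{\theta^s-\topt}+\frac{1024}{s^2}.
\]
Multiply by $s^2/8$ and sum over $s\le K$. Using $\sum_ss^2(Y_s-Y_{s+1})\le2V$, we get
\[
\frac{\eta K^2}4+\frac V2\le\frac V4+Z+128K\le\frac V2+129K .
\]
So $K\le516/\eta$, a contradiction. Hence $u<\ropt^2+\eta$ at the end, and the squared radius of $B^*$ is $\max\{u+\eta,0\}\le\ropt^2+2\eta$.
\end{proof}

This proves Theorem~\ref{thm:zcdp}(ii). The next lemma shows that more interaction does not help.

\begin{lemma}\label{lem:locallb}
Let $n\ge2$, $\gamma\le\gamma_0$, $d\ge1/\gamma$ and $\rho\le1$. Every $\rho$-zCDP protocol in the local model has loss $\Omega(\min\{n,\sqrt{nd/(\gamma\rho)}\})$.
\end{lemma}
\begin{proof}
Let $k=\lfloor1/(1000\gamma)\rfloor$ and $m=\lfloor d/k\rfloor\ge1000$. If $n<4000k$, then Lemma~\ref{lem:zlb} already gives loss $\Omega(n)$, because $\sqrt{d/(\gamma\rho)}\ge k$. Otherwise let
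\[
q=\min\Big\{\frac1{4k},\sqrt{\frac m{14000\,n\rho}}\Big\}.
\]
For small $\gamma_0$ we have $nq\ge1000$. Also $knq=\Omega(\min\{n,\sqrt{nd/(\gamma\rho)}\})$. Draw independent uniform unit vectors $v_j\in V_j$. Given these, each user independently holds $v_j$ with probability $q$ for each $j$, and holds the origin otherwise.

Suppose the loss is at most $knq/16$. By Chebyshev's inequality, a block has fewer than $nq/2$ points with probability at most $1/250$. So with probability at least $0.9$, some user holds the origin and at least $7k/8$ blocks have $nq/2$ points or more. A successful output then has a covered point in at least $3k/4$ blocks, and by Claim~\ref{clm:geom} it hits at least $k/2$. Hence $\Pr[\ip{v_j}{u_j}\ge1/6]\ge0.3$ for some $j$.

Fix this $j$, condition on the other secrets, and write $v=v_j$. Let $\pi_v$ be the law of the transcript. Define the \emph{null} input distribution by moving the mass $q$ from $v$ to the origin. Let $\pi_0$ be the law of the transcript when all users are null; it does not depend on $v$. Let $\pi_{v,i}$ be the law when only user $i$ is null. By privacy these laws are mutually absolutely continuous.

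For fixed inputs, the likelihood of a transcript $\omega$ is a product $\prod_if_i(\omega,x_i)$, where $f_i$ collects the factors of the messages of user $i$. Averaging over independent inputs preserves this form. Therefore $d\pi_v/d\pi_0=\prod_id\pi_v/d\pi_{v,i}$, and
\[
\KL(\pi_v\|\pi_0)=\sum_i\KL(\pi_v\|\pi_{v,i})\le\sum_i\chi^2(\pi_v\|\pi_{v,i}).
\]
Let $Q_x$ be the law of the transcript when user $i$ holds $x$ and the other users are distributed as under $\pi_v$. Then $\pi_v-\pi_{v,i}=q(Q_v-Q_0)$ and $\pi_{v,i}\ge Q_0/2$. The zCDP bound of order $2$ and the joint convexity of $\chi^2$ give $\chi^2(Q_v\|Q_0)\le e^{2\rho}-1\le7\rho$. Thus
\[
\KL(\pi_v\|\pi_0)\le n\cdot2q^2\cdot7\rho\le m/1000 .
\]
Claim~\ref{clm:guess}(ii) now gives~\eqref{eq:fano} again, which contradicts the bound $0.3$.
\end{proof}

When $d\ge1/\gamma$ we have $\ln(1/\gamma)\le d$. So Lemmas~\ref{lem:zlb} and~\ref{lem:locallb} match parts (i) and (ii) of Theorem~\ref{thm:zcdp} at $\beta=1/3$, which completes its proof.

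\section{Discussion and Open Problems}\label{sec:open}

Theorems~\ref{thm:main} and~\ref{thm:zcdp} answer the question of~\cite{MS22}: in high dimension the loss must be polynomial in $1/\gamma$, and the exponent is exactly $1/2$. Three matters are not settled here.

The first is running time in low dimension. For $1/\gamma\le d<\ell/\gamma$, Algorithm~\ref{alg:dp} is within a factor $O(\sqrt\ell)$ of optimal. But for $d$ well below $\ell/\gamma$, our algorithms that are optimal up to a constant take time exponential in $d$. We do not know whether that accuracy is possible in polynomial time.

The second is the range $d<1/\gamma$ for zCDP and for the local model. Theorem~\ref{thm:main} covers this range for $(\epsilon,\delta)$-DP, but the mechanism \textsc{Select} relies on $\delta>0$ and on a trusted curator.

The third is the scope of the model. As in the main result of~\cite{MS22}, our bounds measure the cost of refining a warm start. Finding one has a separate cost that depends on the size of the domain~\cite{NS18,MS22}. Our upper bounds also use the fact that one ball of radius $\ropt$ contains all the points. The optimal dependence on $\gamma$ for the $1$-cluster problem, where most points may be outliers, is not determined by our results.

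\end{document}
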